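# Quenched and annealed Lyapunov exponents at zero mass: equality for $d\ge4$, strict inequality for $d=2,3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the simple random walk on $\mathbb Z^d$ killed by an i.i.d. potential with values in $[0,\infty]$. We assume no moment condition and no positive mass term. For $d\ge4$ we prove that the quenched and annealed Lyapunov norms are equal when the potential is small. For finite potentials, the logarithm of the Green function then has bounded fluctuations. For $d=2,3$ we prove that the norms differ in every direction for every non-constant potential. For $d=3$ their difference is smaller than every power of the strength of the potential.

## 1. Introduction

Let $X$ be the simple random walk on $\mathbb Z^d$, $d\ge2$, with expectation $E_x$ and hitting times $H_y$. Let $(V(x))$ be i.i.d. in $[0,\infty]$, with law $\mathbb P$. We assume that $V$ is not a.s. zero and that $\mathbb P(V(0)<\infty)$ exceeds the site percolation threshold. Put
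$$\eta_x=e^{-V(x)},\qquad \mathsf e(x,y)=E_x\Big[\prod_{i<H_y}\eta_{X_i};\,H_y<\infty\Big].$$
The quenched and annealed Lyapunov norms $a\ge\bar a$ on $\mathbb R^d$ are determined by
$$a(x)=-\lim_n\tfrac1n\log \mathsf e(0,nx),\qquad \bar a(x)=-\lim_n\tfrac1n\log\mathbb E\,\mathsf e(0,nx),\qquad x\in\mathbb Z^d .$$
The first limit holds in probability on the event $\{\mathsf e(0,nx)>0\}$. See [Ze, F1, M].

A nearest-neighbour path $\gamma=(\gamma_0,\dots,\gamma_n)$ has weight $w(\gamma)=(2d)^{-n}\prod_{i=0}^n\eta_{\gamma_i}$. The Green function is $G(x,y)=\sum_{\gamma:x\to y}w(\gamma)$. It is the kernel of $(-\Delta+e^V-1)^{-1}$.

### Previous results

Sznitman [S, p. 326] asked, for Brownian motion among Poissonian obstacles, whether the two norms coincide for small potentials in high dimension. On the lattice, the known results concern $V=m+\lambda U$, where $U\ge0$ is a fixed potential and $m\ge0$ is the mass.

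* **Positive mass.** For fixed $m>0$ and $d\ge4$, the norms agree when $\lambda<\lambda_0(m)$ (Flury [F2], Zygouras [Z1]; see also Ioffe–Velenik [IV2]). For $m>0$, $d=2,3$ and non-constant $U$ with $\mathbb EU^2<\infty$, Zygouras [Z2] proved strict inequality in the coordinate directions.
* **Zero mass.** The two norms are asymptotically equivalent as $\lambda\to0$. Kosygina, Mountford and Zerner [KMZ] proved this for integrable $U$. Mountford and Mourrat [MM1, MM2] proved it for all finite $U$ when $d\ge3$.

It is remarked in [Z2, §1], without details, that $\lambda_0$ can be taken independent of $m$ in the coordinate directions. The survey [IV4, §1] lists uniformity in $m$ as open. It also lists as open the comparison of the norms at $m=0$, both for $d\ge4$ and for $d=2,3$. Mountford and Mourrat name the zero-mass question as a motivation for their work, and note that their asymptotics do not decide it [MM1, §1].

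### Results

Define
$$p=1-\mathbb E\eta_0,\qquad \sigma^2=\operatorname{Var}\eta_0,\qquad g=\sigma^2/\sqrt p .$$
Since $\sigma^2\le p$, we have $\sigma^2\le g\le\sigma\le\sqrt p$.

**Theorem 1.** Let $d\ge4$ and $p_0<1$. There is $\varepsilon=\varepsilon(d,p_0)>0$ such that the following hold whenever $p\le p_0$ and $g\le\varepsilon$.

(a) $a=\bar a$.

(b) Let $u\in\mathbb R^d\setminus\{0\}$ and $x_n=\lfloor nu\rfloor$. Then $\sup_n \mathbb E[G(0,x_n)^2]/(\mathbb EG(0,x_n))^2<\infty$.

(c) If moreover $V<\infty$ a.s., the sequence $\log G(0,x_n)+a(x_n)+\frac{d-1}2\log n$ is tight.

**Theorem 2.** Let $d\in\{2,3\}$ and let $V$ be non-constant. Then $a(x)>\bar a(x)$ for all $x\in\mathbb R^d\setminus\{0\}$.

**Theorem 3.** Let $d=3$ and $p_0<1$. There are $\varepsilon,c>0$, depending only on $p_0$, such that $p\le p_0$ and $0<g\le\varepsilon$ imply
$$a(x)-\bar a(x)\le e^{-c/g}\,|x|\qquad\text{for all }x\in\mathbb R^3 .$$

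Theorems 1 and 3 apply to every non-constant law with $p$ small enough, including dilute hard obstacles. Given any finite non-constant $U$ and any $m_0$, they apply to $m+\lambda U$ for all $m\in[0,m_0]$ and $0<\lambda\le\lambda_0(d,U,m_0)$. The restriction to bounded $m$ is necessary (Section 8). For $V=\lambda U$ with $\mathbb EU^2<\infty$, Theorem 3 bounds the gap by $\exp(-c\lambda^{-3/2})|x|$.

Theorem 1(c) also transfers annealed path properties, such as ballisticity, to the quenched walk (Corollary 6.1).

### Method

The difficulty at zero mass is that the correlation length diverges as the disorder vanishes, so there is no fixed ballistic walk to perturb around. We use two observations instead.

First, the annealed Green function is exactly a constant times the Green function of a killed random walk with nonnegative step weights. This bounds its tilted $\ell^2$ norm up to the critical tilt (Section 3).

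Second, the potential in one slab of width of order $p^{-1/2}$ decouples the two half-spaces on either side, at a bounded cost. The Efron–Stein inequality then gives a closed quadratic inequality for the second moment (Section 4).

Theorem 2 uses the fractional moment method of Lacoin [L], as in [Z2], together with the critical renewal structure of [IV3].

## 2. Notation and quoted results

Write $\bar G(x)=\mathbb EG(0,x)$, and $f_h(x)=e^{h\cdot x}f(x)$ for a function $f$ on $\mathbb Z^d$. Let $G_\Lambda$ be the sum over paths contained in $\Lambda$; it is symmetric. Set
$$K=\{h:\ h\cdot x\le\bar a(x)\text{ for all }x\}.$$

**(A) Basic facts** [Ze, F1, M]. We have $\mathsf e(x,z)\ge\mathsf e(x,y)\mathsf e(y,z)$ and $\mathbb E\mathsf e(0,x)\le e^{-\bar a(x)}$. For $d\ge3$, let $q>0$ be the escape probability of $X$. Then
$$G(x,y)=\mathsf e(x,y)G(y,y),\qquad \eta_y\le G(y,y)\le1/q .$$
For a unit vector $\ell$, put $\alpha(\ell)=\inf\{a(x):\ell\cdot x\ge1\}$, so that $a(x)=\max_\ell\alpha(\ell)\,\ell\cdot x$. Define $\bar\alpha$ from $\bar a$ in the same way; then $\bar\alpha(\ell)\ell\in\partial K$. These are the point-to-hyperplane exponents. In particular, if
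$$H(t)=\inf\{i:\ell\cdot X_i\ge t\},\qquad \bar Z(t)=\mathbb EE_0\prod_{i<H(t)}\eta_{X_i},$$
then $-t^{-1}\log\bar Z(t)\to\bar\alpha(\ell)$.

**(B) Annealed renewal structure.** These results are due to Ioffe and Velenik. See [IV3, Theorems 2, B, C and §3] when $0\in\operatorname{supp}V$, and [IV1, I] otherwise. They hold for $d\ge2$, with constants depending on the law of $V$. They are not used for Theorem 1(a) or Theorem 3.

**(B1)** Fix $h\in\partial K$ and put $w_h(\gamma)=(2d)^{-n}e^{h\cdot(\gamma_n-\gamma_0)}\prod_{i<n}\eta_{\gamma_i}$. There are translation-invariant families of paths $\mathcal F_0,\mathcal F_-,\mathcal F,\mathcal F_+$ with the following properties.

1. A path that visits its endpoint only once either lies in $\mathcal F_0$, or is the concatenation of a path of $\mathcal F_-$, finitely many paths of $\mathcal F$, and a path of $\mathcal F_+$.
2. Paths of $\mathcal F$ have length $n\ge1$ and satisfy $c|\gamma_i-\gamma_0|\le h\cdot(\gamma_i-\gamma_0)<h\cdot(\gamma_n-\gamma_0)$ for $i<n$.
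3. $\mathbb Ew_h$ is a probability measure on the paths of $\mathcal F$ starting at $0$.
4. In each of the four families, the paths from $0$ to $x$ have total $\mathbb Ew_h$-weight at most $Ce^{-c|x|}$.

**(B2)** The Ornstein–Zernike consequences of this decomposition are as follows. The norm $\bar a$ is differentiable away from $0$, and
$$\bar G(x)\asymp(1+|x|)^{-(d-1)/2}e^{-\bar a(x)} .$$
Under the annealed law on paths from $0$ to $\lfloor nu\rfloor$, the length divided by $n$ converges in probability to a finite constant.

**(C) Percolation.** Consider site percolation in which sites are closed with a small fixed probability $\delta_d$. Let $\mathcal C$ be the infinite open cluster and $D$ its graph distance. The following are standard Peierls estimates; see [Ke, §2] and [AP].

* The component of a given site in $\mathbb Z^d\setminus\mathcal C$ has diameter at least $r$ with probability at most $Ce^{-cr}$.
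* $\mathbb P(y,y'\in\mathcal C,\ D(y,y')\ge r)\le Ce^{-cr}$ for $r\ge C|y-y'|$.

**(D) Product inequalities.** The Efron–Stein inequality states that $\operatorname{Var}F\le\sum_z\mathbb E\operatorname{Var}_zF$, where $\operatorname{Var}_z$ is the variance in $\eta_z$ alone. Talagrand's inequality [T, §4.1] states that on a finite product space
$$\mathbb P(B)\,\mathbb P(d_T(\cdot,B)\ge s)\le e^{-s^2/4},\qquad d_T(\omega',B)=\sup_{\pi\ge0,\ \|\pi\|_2\le1}\ \inf_{\omega\in B}\sum_{y:\,\omega_y\ne\omega'_y}\pi_y .$$

**Conventions for Sections 3–5.** We assume $d\ge3$ and $p\le p_0$. We fix a unit vector $\ell$ and write $\alpha=\alpha(\ell)$, $\bar\alpha=\bar\alpha(\ell)$. Constants depend only on $d$ and $p_0$. We set
$$L=L_0/\sqrt p,$$
where $L_0=L_0(d)\ge1$ is chosen in Lemma 4.1. The walk $\ell\cdot X$ has centred steps, bounded by $1$, with variance $1/d$. The one-dimensional estimates we use for it are therefore uniform in $\ell$.

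## 3. The annealed Green function

For $A\subset\mathbb Z^d$, let $w^A_n=\prod_{i<n,\ X_i\in A}\eta_{X_i}$.

**Lemma 3.1.** For every finite random time $\tau$ determined by $X$, and every $j\ge1$,
$$\mathbb EE_0\big[w^A_\tau;\ \#\{i<\tau:X_i\in A\}\ge j\big]\le Ce^{-c\sqrt{pj}} .$$

*Proof.* Let $k=\lceil\sqrt{j/p}\,\rceil$. Trajectories that visit more than $k$ distinct sites of $A$ before $\tau$ contribute at most $(1-p)^k\le e^{-\sqrt{pj}}$.

Let $\zeta_i$ be the total number of visits to the $i$-th distinct site of $A$ that the walk finds, with $\zeta_i=0$ if there is no such site. The remaining trajectories satisfy $\zeta_1+\dots+\zeta_k\ge j$. Each $\zeta_i$ is dominated by a geometric variable of parameter $q$. By convexity, $E_0e^{c(\zeta_1+\dots+\zeta_k)/k}\le C$. Markov's inequality finishes the proof, since $j/k\ge\frac12\sqrt{pj}$. ∎

Taking $A=\mathbb Z^d$ and summing over time gives
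$$\|\bar G\|_1\le C/p,\qquad \sum_{|\ell\cdot x|\le1}\bar G(x)\le C\sum_{n\ge0}\frac{e^{-c\sqrt{pn}}}{\sqrt{n+1}}\le CL.\tag{3.1}$$
For the second bound, keep the weight of the first $\lfloor n/2\rfloor$ steps and apply the Berry–Esseen theorem to the remaining steps.

The next proposition is a path version of Kaluza's theorem that log-convex sequences are renewal sequences. Related regeneration constructions appear in [CFF, MV].

**Proposition 3.2.** There is a function $J\ge0$ on $\mathbb Z^d$ such that
$$\bar G=(1-p)\sum_{k\ge0}J^{*k},\qquad J(x)\ge\frac{1-p}{2d}\quad\text{for }|x|=1 .$$

*Proof.* Let $r_k=\mathbb E\eta_0^{k+1}/\mathbb E\eta_0^k$. By Cauchy–Schwarz,
$$1-p=r_0\le r_1\le r_2\le\dots\le1.\tag{3.2}$$
Put $\rho_0=r_0$ and $\rho_j=r_j-r_{j-1}\ge0$ for $j\ge1$. For a path $\gamma$ of length $n$, let $k(b,i)$ be the number of times $s\in[b,i)$ with $\gamma_s=\gamma_i$. Telescoping at each site gives
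$$\mathbb Ew(\gamma)=(2d)^{-n}\prod_{i=0}^nr_{k(0,i)}=(1-p)\prod_{i=1}^n\ \sum_{j=0}^{k(0,i)}\frac{\rho_j}{2d}.$$

A *marked path* is a path together with integers $0\le j_i\le k(0,i)$ for $1\le i\le n$. Give it the weight $\prod_{i=1}^n(\rho_{j_i}/2d)$. Then $\bar G(x)/(1-p)$ is the total weight of the marked paths from $0$ to $x$.

Call $b\in\{1,\dots,n-1\}$ a *cut* if $j_i\le k(b,i)$ for all $i>b$. Splitting at a cut produces two marked paths. Conversely, the concatenation of any two marked paths of positive length is a marked path, because adding a past can only increase the visit counts. Its cuts are exactly the junction and the cuts of the two pieces, and its weight is the product of their weights.

Hence every marked path factors uniquely into marked paths of positive length without cuts. Let $J(x)$ be the total weight of those from $0$ to $x$. One-step paths give the lower bound on $J$. ∎

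For $h$ in the interior of $K$, the function $\bar G_h$ is summable by (A), so $\|J_h\|_1<1$. By Fatou's lemma, $\|J_h\|_1\le1$ on $K$. Keeping only the nearest-neighbour terms gives $(1-p)(1+|h|^2/2d)\le1$ on $K$. Thus
$$\bar\alpha\le C/L.\tag{3.3}$$

**Proposition 3.3.** Let $0<\theta\le1$, and let $h=t\ell$ with $0\le t\le(1-\theta)\bar\alpha$. Then $\|\bar G_h\|_2^2\le CL\,I(\theta)$, where
$$I(\theta)=1\quad(d\ge4),\qquad I(\theta)=\log\frac2{\theta p}\quad(d=3).$$

*Proof.* Let $\kappa=1-\|J_h\|_1$. The map $t\mapsto\|J_{t\ell}\|_1$ is convex and is at most $1$ at $t=\bar\alpha$. With (3.1), this gives
$$\kappa\ge\theta(1-\|J\|_1)=\theta(1-p)/\|\bar G\|_1\ge c\theta p .$$
The functions $\varphi_s=e^{-s}\sum_ks^kJ_h^{*k}/k!$ form a convolution semigroup, and $\|\varphi_s\|_1=e^{-\kappa s}$. Let $\mathcal U=\int_0^\infty\varphi_s\,ds=\bar G_h/(1-p)$. Then
$$\|\mathcal U\|_2^2=2\int_0^\infty\langle\varphi_s,\varphi_s*\mathcal U\rangle\,ds\le2\int_0^\infty e^{-\kappa s}\|\varphi_s*\mathcal U\|_\infty\,ds.\tag{3.4}$$

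Let $\mu_s$ be the law at time $s$ of the continuous-time walk that jumps by $x$, $|x|=1$, at rate $(1-p)e^{h\cdot x}/2d$. By Proposition 3.2, $\varphi_s$ is the convolution of $\mu_s$ with a sub-probability measure.

These rates lie in $[c,C]$, so $|\hat\mu_s(k)|\le e^{-cs|k|^2}$ on $[-\pi,\pi]^d$. If $sv$ is the mean of $\mu_s$, the Fourier transform of $|x-sv|^2\mu_s(x)$ is bounded by $C(s+s^2|k|^2)e^{-cs|k|^2}$. Fourier inversion gives
$$\mu_s(x)\le C(1+s)^{-d/2}\Big(1+\frac{|x-sv|^2}{1+s}\Big)^{-1}.$$

The function $\mathcal U$ is the Green function of a killed random walk. Apply the Markov property at its first visit to the layer $A_j=\{j\le\ell\cdot y<j+1\}$. By (3.1), $\sum_{y\in A_j}\mathcal U(y)\le CL$ for every $j\in\mathbb Z$. Therefore
$$\|\varphi_s*\mathcal U\|_\infty\le\|\mu_s*\mathcal U\|_\infty\le CL\sup_x\sum_j\sup_{y\in A_j}\mu_s(x-y)\le CL(1+s)^{-(d-1)/2}.$$
Insert this bound into (3.4). ∎

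## 4. Decoupling and the second moment

Let $\Sigma=\{y:|\ell\cdot y|\le L\}$ and $D_\pm=\{y:\pm\ell\cdot y>L\}$. Set $s_0=t_0=0$ and, for $k\ge1$,
$$s_k=\inf\{i\ge t_{k-1}:|\ell\cdot X_i|\ge2L\},\qquad t_k=\inf\{i\ge s_k:X_i\in\Sigma\}.$$
These times are a.s. finite. Define
$$N=\sum_{k\ge0}E_0[w^\Sigma_{s_k}],\qquad \nu(y)=\sum_{k\ge1}E_0[w^\Sigma_{s_k};X_{s_k}=y],\qquad F(y)=\sum_{n\ge0}E_0[w^\Sigma_n;X_n=y].$$
All three depend only on the potential in $\Sigma$. We have $\|\nu\|_1\le N$ and $G(0,\cdot)\le F$.

**Lemma 4.1.** $\mathbb EN^4\le C$ and $\|F\|_2^2\le CLN^2$.

*Proof.* By the invariance principle, we can choose $L_0$ so that the following holds. From any point of $\Sigma$, with probability at least $c$, the walk spends at least $L^2$ steps in $\Sigma$ before $|\ell\cdot X|$ reaches $2L$.

By the strong Markov property, the walk then spends at least $c'kL^2$ steps in $\Sigma$ before $s_k$, except with probability $Ce^{-c'k}$. Lemma 3.1 gives $\mathbb EE_0[w^\Sigma_{s_k}]\le Ce^{-c\sqrt k}$. Since $0\le E_0[w^\Sigma_{s_k}]\le1$, Minkowski's inequality yields
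$$(\mathbb EN^4)^{1/4}\le\sum_k\big(\mathbb EE_0[w^\Sigma_{s_k}]\big)^{1/4}\le C .$$

Next let $\mathbb H$ be a half-space with normal $\pm\ell$, and let $y\in\mathbb H$ be within $3L$ of its boundary. Let $p^{\mathbb H}_n$ and $g^{\mathbb H}$ be the transition kernel and Green function of $X$ killed on leaving $\mathbb H$, with no potential. By gambler's ruin, the walk from $y$ survives $n$ steps with probability at most $CL/\sqrt{n+1}$. Split a loop into three nearly equal parts and reverse the last part. This gives
$$p_n^{\mathbb H}(y,y)\le C(n+1)^{-d/2}\min\{1,L^2/(n+1)\}.$$
Since $d\ge3$, it follows that
$$\|g^{\mathbb H}(y,\cdot)\|_2^2=\sum_n(n+1)p_n^{\mathbb H}(y,y)\le CL .$$

During each of the intervals $[s_k,t_k)$ and $[t_k,s_{k+1})$, the walk stays in such a half-space, and $w^\Sigma_n\le w^\Sigma_{s_k}$. By the strong Markov property, $F$ is bounded by a nonnegative combination of functions $g^{\mathbb H}(y,\cdot)$ with total coefficient at most $2N$. The triangle inequality in $\ell^2$ finishes the proof. ∎

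**Lemma 4.2.** There are random functions $\beta_\pm\ge0$, depending only on the potential in $\Sigma$, such that $\|\beta_\pm\|_1\le CN^2$, $\beta_\pm(y)=0$ when $\pm\ell\cdot y>3L$, and, for all $\Lambda$ and $x$,
$$G_\Lambda(0,x)^2\le\sum_y\beta_\pm(y)\big[L\mathbf 1_{y=x}+G_{\Lambda\cap D_\pm}(y,x)^2\big].$$

*Proof.* We treat the sign $+$. Take
$$\beta_+(y)=L^{-1}F(y)^2\,\mathbf 1_{\ell\cdot y<2L}+N\nu(y)\,\mathbf 1_{y\in D_+}.$$
The support property is clear, and the bound on $\|\beta_+\|_1$ follows from Lemma 4.1. If $\ell\cdot x<2L$, the inequality holds because $G_\Lambda(0,x)\le F(x)$.

If $\ell\cdot x\ge2L$, every visit to $x$ occurs in an interval $[s_k,t_k)$ that the walk spends in $D_+$. Before time $s_k$, discard the potential outside $\Sigma$ and the constraint of staying in $\Lambda$. This gives
$$G_\Lambda(0,x)\le\sum_{y\in D_+}\nu(y)\,G_{\Lambda\cap D_+}(y,x).$$
Now apply Cauchy–Schwarz. ∎

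**Lemma 4.3.** $\mathbb E\operatorname{Var}_zG_\Lambda(x',x)\le C\sigma^2\,\mathbb E[G_\Lambda(x',z)^2G_\Lambda(z,x)^2]$.

*Proof.* We may assume $z\in\Lambda$. Decomposing paths at their visits to $z$ gives
$$G_\Lambda(x',x)=G_{\Lambda\setminus\{z\}}(x',x)+A'\psi(\eta_z)A,\qquad G_\Lambda(x',z)=A'\psi(\eta_z),\qquad G_\Lambda(z,x)=\psi(\eta_z)A .$$
Here $\psi(\eta)=\eta/(1-b\eta)$, where $b\le1-q$ is the weight of the excursions from $z$ with the factors at $z$ omitted. The quantities $A,A',b$ do not depend on $\eta_z$.

On $[0,1]$, the function $\psi$ is $q^{-2}$-Lipschitz and satisfies $\psi(\eta)\ge\eta$. Hence $\operatorname{Var}_z\psi(\eta_z)\le q^{-4}\sigma^2$, while the average of $\psi(\eta_z)^4$ over $\eta_z$ is at least $(1-p_0)^4$. The claim follows. ∎

Let $h=t\ell$ with $0\le t\le\bar\alpha$. For $k\in\mathbb N\cup\{\infty\}$, define
$$S_k(x)=e^{2h\cdot x}\sup_{|\Lambda|\le k}\mathbb E[G_\Lambda(0,x)^2],\qquad T_k=S_k+L\mathbf 1_{\{0\}} .$$
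Write $S=S_\infty$ and $T=T_\infty$. Thus $S(x)=e^{2h\cdot x}\mathbb E[G(0,x)^2]$, and $S_k\uparrow S$. Put
$$\Gamma(y',y)=e^{2h\cdot(y-y')}\,\mathbb E[\beta_-(y')\beta_+(y)].$$
On the support of $\Gamma$ we have $\ell\cdot(y-y')\le6L$. By (3.3) and Lemma 4.1, $\sum_{y',y}\Gamma(y',y)\le C$.

Translate Lemma 4.2 by $z$. Apply it with the sign $-$ to $G_\Lambda(z,x')$ and with the sign $+$ to $G_\Lambda(z,x)$. The potentials in $z+D_-$, $z+\Sigma$ and $z+D_+$ are independent. So Lemma 4.3 gives, for $|\Lambda|\le k$,
$$e^{2h\cdot(x-x')}\,\mathbb E\operatorname{Var}_zG_\Lambda(x',x)\le C\sigma^2\sum_{y',y}T_k(z+y'-x')\,\Gamma(y',y)\,T_k(x-z-y).\tag{4.1}$$
Summing over $z$ and applying Efron–Stein, we obtain
$$S_k\le\bar G_h^{\,2}+T_k*Q*T_k,\tag{4.2}$$
where $Q(v)=C\sigma^2\sum_{y-y'=v}\Gamma(y',y)$. Note that $\|Q\|_1\le C_1\sigma^2$, and that $Q(v)=0$ when $\ell\cdot v>6L$.

**Proposition 4.4.** There is $c_0>0$ such that, if $g\,I(\theta)\le c_0$, then $\|T\|_1\le CL\,I(\theta)$ at $h=(1-\theta)\bar\alpha\ell$. For $d\ge4$ and $g\le c_0$, we also have $\|T\|_1\le CL$ at $h=\bar\alpha\ell$.

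*Proof.* Fix a finite $k$ and let $\Phi(t)=\|T_k\|_1$ at $h=t\ell$. Since $T_k$ has finite support, $\Phi$ is continuous. Lemma 4.1 gives $\Phi(0)\le L+\mathbb E\|F\|_2^2\le CL$.

Let $b=C_2L\,I(\theta)$ with $C_2$ large. By (4.2) and Proposition 3.3,
$$\Phi(0)\le b,\qquad \Phi(t)\le b+C_1\sigma^2\Phi(t)^2\quad\text{for }0\le t\le(1-\theta)\bar\alpha .$$
Since $\sigma^2L=L_0g$, a small enough $c_0$ ensures $4C_1\sigma^2b<1$. Then $\Phi(t)=2b$ is impossible, so $\Phi<2b$ on the whole interval. Let $k\to\infty$. For $d\ge4$, let $\theta\to0$ and use Fatou's lemma. ∎

## 5. Proof of Theorem 1(a) and Theorem 3

The next proposition turns a second moment bound at a single scale into a bound on the quenched exponent.

**Proposition 5.1.** There are $\varepsilon>0$ and $n_0$ with the following property. Suppose that $g\le\varepsilon$, that $n\ge\max(n_0,L^{10})$, and that
$$\mathbb E[G(0,x)^2]\le n\,e^{-2\bar\alpha n}\qquad\text{whenever }\ell\cdot x\ge n-1.\tag{5.1}$$
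Then $\alpha\le\bar\alpha+n^{-1/4}$.

*Proof.* **Step 1: an annealed lower bound.** We claim that, for $s,t>0$,
$$\bar Z(t+s+5L)\le\mathbb E[N]\,\bar Z(t)\,\bar Z(s).\tag{5.2}$$
Let $z=X_{H(t+L)}$, and define the times $s_k,t_k$ for the walk restarted at $z$, using the slab $z+\Sigma$. The walk reaches level $t+s+5L$ during some interval $[s_k,t_k)$. During that interval it stays in $z+D_+$ and advances by at least $s$.

Keep only three parts of the weight:

* the part collected before $H(t)$;
* the part collected in $z+\Sigma$ between the restart and $s_k$;
* the part collected from $s_k$ until the walk has advanced by $s$.

These parts involve disjoint sets of sites, so their $\mathbb P$-expectation factorizes. The strong Markov property and summation over $k$ give (5.2).

Iterating (5.2) and using (A), we get $e^{-\bar\alpha(n+5L)}\le C\bar Z(n)$. By (3.3), $\bar Z(n)\ge ce^{-\bar\alpha n}$.

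**Step 2: favourable environments.** Let $M=\lceil C_3Ln\rceil\le Cn^{11/10}$. Trajectories that visit more than $M$ sites before $H(n)$ contribute at most $e^{-pM}$ to $\bar Z(n)$. This is at most $\frac12\bar Z(n)$ if $C_3$ is large.

Let $G'(x)$ be the total weight of the paths from $0$ to $x$ that visit at most $M$ sites. These paths stay in the ball $\mathbb B=\{|y|\le M\}$. Deleting the last step of each trajectory gives
$$\sum_{\ell\cdot x\ge n-1}\mathbb EG'(x)\ge\tfrac12\bar Z(n).$$
We can therefore fix $x\in\mathbb B$ with $\ell\cdot x\ge n-1$ and $\mathbb EG'(x)\ge n^{-C}e^{-\bar\alpha n}$. By (5.1) and the Paley–Zygmund inequality, the event
$$A=\{G'(x)\ge\tfrac12\mathbb EG'(x)\}$$
has probability at least $n^{-C}$. It depends only on the potential in $\mathbb B$.

**Step 3: regular environments.** Write $\eta_y=f(\omega_y)$, where the $\omega_y$ are i.i.d. uniform on $[0,1]$ and $f$ is nondecreasing. Call $y$ open if $\omega_y\ge\delta_d$. Since $\sigma^2\le\varepsilon$, Chebyshev's inequality shows that open sites have $\eta_y\ge(1-p_0)/2$ when $\varepsilon$ is small.

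Let $y^*$ be the point of $\mathcal C$ nearest to $y$, with ties broken in a translation-covariant way. In the spirit of the approximations used in [M], put
$$\tau(y,y')=-\log\mathsf e(y^*,y'^*)\le C\,D(y^*,y'^*).$$
This is stationary and satisfies the triangle inequality. By (C), $\mathbb E[\tau(0,x)^2]\le CM^2$.

By Kingman's theorem, $\tau(0,kx)/k$ converges to a constant that is at most $\mathbb E\tau(0,x)$. This constant is $a(x)$, because $\tau(0,kx)=-\log\mathsf e(0,kx)$ on the events $\{0,kx\in\mathcal C\}$, whose probabilities are bounded below. Thus $\mathbb E\tau(0,x)\ge a(x)$, and Cauchy–Schwarz gives
$$\mathbb P\big(\tau(0,x)\ge a(x)-1\big)\ge cM^{-2}.$$

Let $r=n^{1/10}$. Let $B$ be the event that the following three conditions hold.

* $\tau(0,x)\ge a(x)-1$.
* Every component of $\mathbb Z^d\setminus\mathcal C$ that meets $\{|y|\le2M\}$ has diameter less than $r-1$.
* $\tau(y,y')\le Cr$ whenever $|y|,|y'|\le2M$ and $|y-y'|\le r$.

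By (C) and a union bound, $\mathbb P(B)\ge cM^{-2}-CM^{2d}e^{-cr}\ge n^{-C}$. On $B$ we have
$$G(y,y')\le e^{Cr-\tau(y,y')}\qquad\text{for }y,y'\in\mathbb B.\tag{5.3}$$
If $|y-y'|\le r$, this follows from $G\le1/q$. Otherwise, every path from $y$ to $y'$ meets $\mathcal C$. Its first and last points $v,v'$ in $\mathcal C$ lie within distance $r$ of $y$ and $y'$ respectively. Hence
$$G(y,y')\le\sum_{v,v'}G(v,v')\le C\sum_{v,v'}e^{-\tau(v,v')},$$
and the triangle inequality gives (5.3).

**Step 4: comparing the two environments.** Fix the coordinates outside $\mathbb B$ so that the conditional probability of $B$ is at least $n^{-C}$. By Talagrand's inequality, some $\omega'\in A$ satisfies $d_T(\omega',B)\le C\sqrt{\log n}$.

Draw a path counted in $G'(x)$ with probability proportional to its weight in $\omega'$. Let $\pi_y$ be the probability that it visits $y$. Then $\sum\pi_y^2\le\sum\pi_y\le M$. So there is $\omega\in B$ such that the set $\mathcal D=\{y:\omega_y\ne\omega'_y\}$ satisfies
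$$\sum_{y\in\mathcal D}\pi_y\le C\sqrt{M\log n}.$$
Add $0$ and $x$ to $\mathcal D$. By Markov's inequality, at least half of $G'(x)(\omega')$ comes from paths that visit at most $k=\lceil C'\sqrt{M\log n}\rceil$ distinct sites of $\mathcal D$.

For such a path, put $z_0=0$. If $z_i\ne x$, let $z_{i+1}$ be the first site of $\mathcal D$ visited after the last visit to $z_i$. This procedure ends with $z_j=x$ for some $j\le k$. The path consists of a loop at each $z_i$, and of segments from $z_i$ to $z_{i+1}$ whose interiors avoid $\mathcal D$.

The loops at $z_i$ have total weight at most $1/q$. The environments $\omega$ and $\omega'$ agree on the interiors of the segments. Apply (5.3) to the neighbours of $z_i$ and $z_{i+1}$, and use the third condition in $B$. The segments from $z_i$ to $z_{i+1}$, including a possible single step, then have total weight at most $e^{Cr-\tau(z_i,z_{i+1})}$, with $\tau$ evaluated in $\omega$.

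There are at most $(CM^d)^k$ sequences $(z_i)$, and $\sum_i\tau(z_i,z_{i+1})\ge\tau(0,x)\ge a(x)-1$. Therefore
$$n^{-C}e^{-\bar\alpha n}\le\tfrac12G'(x)(\omega')\le e^{Ckr-a(x)} .$$
Finally, $kr\le Cn^{13/20}\sqrt{\log n}$ and $a(x)\ge(n-1)\alpha$. This gives $\alpha\le\bar\alpha+n^{-1/4}$ if $n_0$ is large. ∎

**Proof of Theorem 1(a) and Theorem 3.** Let $n\ge L^{10}$ and $\theta=1/n$, and suppose that $g\,I(1/n)\le c_0$. For $\ell\cdot x\ge n-1$, Proposition 4.4 gives
$$\mathbb E[G(0,x)^2]\le CL\,I(1/n)\,e^{-2(1-1/n)(n-1)\bar\alpha}.$$
Since $\bar\alpha\le C$ and $1/p\le L^2\le n$, this implies (5.1) once $n$ exceeds a constant.

For $d\ge4$ we have $I=1$, so we may let $n\to\infty$. Thus $\alpha(\ell)=\bar\alpha(\ell)$ for every $\ell$.

For $d=3$, take $n=\lceil e^{c_0/(3g)}\rceil$. Since $L\le L_0/g$, for small $g$ we have $n\ge\max(n_0,L^{10})$ and $g\,I(1/n)\le g\log(2n^2)\le c_0$. Thus $\alpha(\ell)\le\bar\alpha(\ell)+e^{-c_0/(12g)}$ for every $\ell$.

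In both cases, the duality in (A) gives the statement for the norms. ∎

## 6. Proof of Theorem 1(b) and (c)

Choose $h\in\partial K$ with $h\cdot u=\bar a(u)$, and put $\ell=h/|h|$. By Proposition 4.4, $2\|Q\|_1\|T\|_1\le Cg$. We decrease $\varepsilon(d,p_0)$ so that this is at most $3^{-d}$. From now on, constants may depend on $u$ and on the law of $V$.

By (B2), there is $c_*>0$ such that
$$\bar G_h(x)\le C(1+|x|)^{-(d-1)/2},\qquad \liminf_n\,n^{(d-1)/2}\,\bar G_h(x_n+v)\ge c_*\quad\text{for every }v\in\mathbb Z^d.\tag{6.1}$$
The constant $c_*$ does not depend on $v$, because differentiability of $\bar a$ gives $\bar a(x_n+v)-h\cdot(x_n+v)\to0$.

**Part (b).** Let $S^*(t)=\sup_{\ell\cdot x\ge t}S(x)$. This is bounded, since $S$ is summable. Suppose that $\ell\cdot x\ge t\ge18L$. In each nonzero term of $T*Q*T(x)$, one of the two arguments of $T$ has $\ell$-coordinate at least $t/3$, and $T=S$ there. By (4.2) and (6.1),
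$$S^*(t)\le Ct^{1-d}+3^{-d}S^*(t/3).$$
Iteration gives
$$S^*(t)\le Ct^{1-d}\qquad\text{for }t>0.\tag{6.2}$$
Since $\ell\cdot u>0$, (6.1) and (6.2) prove (b).

**Part (c).** Suppose that $\ell\cdot(x-x')\ge\frac n2\,\ell\cdot u$, with $n$ large. In each nonzero term of (4.1), one of the two factors $T$ is at most $Cn^{1-d}$, by (6.2). Both $T$ and $\Gamma$ are summable. Hence there are fixed nonnegative functions $\phi_1,\phi_2\in\ell^2(\mathbb Z^d)$ such that
$$n^{d-1}e^{2h\cdot(x-x')}\,\mathbb E\operatorname{Var}_zG(x',x)\le\phi_1(z-x')^2+\phi_2(z-x)^2.\tag{6.3}$$

Let $\mu$ be the uniform distribution on $\{-R,\dots,R\}^d$, and put
$$W_n=n^{(d-1)/2}\sum_{v,v'}\mu(v)\mu(v')\,e^{h\cdot(x_n+v'-v)}\,G(v,x_n+v').$$
By (6.1), $\liminf_n\mathbb EW_n\ge c_*$. The map $Y\mapsto(\mathbb E\operatorname{Var}_zY)^{1/2}$ is a seminorm, so Efron–Stein and (6.3) give
$$\limsup_n\operatorname{Var}W_n\le2\|\mu*\phi_1\|_2^2+2\|\mu*\phi_2\|_2^2 .$$
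The right side tends to $0$ as $R\to\infty$, by Plancherel and dominated convergence. Given $\delta>0$, we can thus fix $R$ so that $\mathbb P(W_n<c_*/2)\le\delta$ for all large $n$.

By (A),
$$G(0,x_n)\ge q\,\eta_{x_n}\,\mathsf e(0,v)\,\mathsf e(x_n+v',x_n)\,G(v,x_n+v').$$
With minima taken over the support of $\mu$, it follows that
$$n^{(d-1)/2}e^{h\cdot x_n}G(0,x_n)\ge c_R\,W_n\cdot\min_v\mathsf e(0,v)\cdot\Big(\eta_{x_n}\min_{v'}\mathsf e(x_n+v',x_n)\Big).$$
If $V<\infty$, the last two factors are a.s. positive, and their laws do not depend on $n$. So the logarithm of the left side is tight from below. It is tight from above by Markov's inequality and (6.1). Since $h\cdot x_n-a(x_n)$ is bounded, (c) follows. ∎

On paths from $0$ to $x_n$, define the quenched law $\mathbf P_n(\gamma)=w(\gamma)/G(0,x_n)$ and the annealed law $\bar{\mathbf P}_n(\gamma)=\mathbb Ew(\gamma)/\bar G(x_n)$.

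**Corollary 6.1.** Assume the hypotheses of Theorem 1(c). If $A_n$ are deterministic sets of paths with $\bar{\mathbf P}_n(A_n)\to0$, then $\mathbf P_n(A_n)\to0$ in probability. In particular, by (B2), the quenched crossing walk is ballistic, with the annealed speed.

*Proof.* Write
$$\mathbf P_n(A_n)=\frac{w(A_n)}{\bar G(x_n)}\cdot\frac{\bar G(x_n)}{G(0,x_n)}.$$
The first factor has mean $\bar{\mathbf P}_n(A_n)$, and the second is tight. ∎

## 7. Proof of Theorem 2

Let $d\in\{2,3\}$ and $\sigma>0$, and fix $h\in\partial K$. Constants may depend on $h$ and on the law of $V$.

Let $f_j(x,y)$ be the total $w_h$-weight of the sequences of $j$ consecutive paths of $\mathcal F$ leading from $x$ to $y$. By (B1), it depends only on the potential in $\{z:h\cdot x\le h\cdot z<h\cdot y\}$. Moreover
$$\mathbb Ef_j(x,y)=P(x+Y_j=y),$$
where $Y$ is a random walk whose steps have exponential tails and satisfy $h\cdot Y_1>0$. Put $v=EY_1$ and $Z_j(x)=\sum_yf_j(x,y)$, so that $\mathbb EZ_j(x)=1$.

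Let $n$ be a large square divisible by $3$. For $i\in\mathbb Z^d$, set $\Box_i=\sqrt n\,i+[0,\sqrt n)^d$. Also set
$$\Pi=\{z:\ \tfrac n4\,h\cdot v\le h\cdot z\le\tfrac{3n}4\,h\cdot v\}.$$

**Lemma 7.1.** For every $\delta>0$ and all large $n$, there is an event $A$, depending only on the potential in $\Pi$, such that $\mathbb P(A)\le\delta$ and $\mathbb E[Z_n(x)\mathbf 1_{A^c}]\le\delta$ for all $x\in\Box_0$.

*Proof.* Let $k(z)=\sum_{j=1}^RP(Y_j=z)$. Then $\|k\|_1=R$, and $k(z)k(-z)=0$ for all $z$.

We first show that $\|k\|_2\to\infty$ as $R\to\infty$. Let $k_i=\sum_{2^i\le j<2^{i+1}}P(Y_j=\cdot)$. By Chebyshev's inequality, $k_i$ gives mass at least $2^{i-1}$ to the sites within distance $C2^{i/2}$ of the segment $[0,2^{i+1}v]$. Since $d\le3$, there are at most $C4^i$ such sites. Cauchy–Schwarz gives $\|k_i\|_2^2\ge c$. The $k_i$ are nonnegative, so the claim follows.

Let $\Theta$ be the set of sites of $\Pi$ within distance $b\sqrt n$ of the line $\mathbb Rv$. Then $|\Theta|\le C_bn^2$. By Kolmogorov's maximal inequality, we can fix $b$ so that, for large $n$ and all $x\in\Box_0$,
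$$P\big(x+Y_j\in\Theta\text{ for all }n/3\le j\le2n/3\big)\ge1-\delta/3.\tag{7.1}$$
Define
$$\xi_z=(\eta_z-\mathbb E\eta_z)\mathbf 1_{z\in\Theta},\qquad \Xi=\sum_{z,z'}k(z'-z)\xi_z\xi_{z'},\qquad A=\{\Xi\ge\tfrac18\sigma^4n\|k\|_2^2\}.$$
Under $\mathbb P$, the variable $\Xi$ has mean zero and variance at most $|\Theta|\|k\|_2^2$. So $\mathbb P(A)\le64C_b\sigma^{-8}\|k\|_2^{-2}$. Fix $R$ so that this bound is at most $\delta/3$.

The probability measure $Z_n(x)\,d\mathbb P$ can be sampled in two stages. First, concatenate $n$ independent paths of $\mathcal F$ with law $\mathbb Ew_h$, starting at $x$. Call the result $\gamma$, and let $l(z)$ count its visits to $z$, excluding the final point. Then sample the $\eta_z$ independently, with the law of $\eta_z$ biased by the factor $\eta_z^{l(z)}$.

Given $\gamma$, the mean of $\xi_z$ is $m_z=(r_{l(z)}-r_0)\mathbf 1_{z\in\Theta}$, with $r_j$ as in (3.2). It lies in $[0,1]$ and vanishes off $\gamma$. If $z\in\Theta$ and $l(z)\ge1$, it is at least $r_1-r_0=\sigma^2/(1-p)\ge\sigma^2$. On the event in (7.1), therefore,
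$$E[\Xi\mid\gamma]\ge\sigma^4\sum_{n/3\le i\le2n/3-R}\ \sum_{j=1}^Rk(Y_{i+j}-Y_i).$$
The inner sums form a bounded, stationary, $R$-dependent sequence with mean $\|k\|_2^2$. By the law of large numbers, the right side exceeds $\frac14\sigma^4n\|k\|_2^2$ with probability tending to $1$.

Expanding $\Xi$ in the conditionally independent centred variables $\xi_z-m_z$, and using Young's inequality for the linear terms, gives
$$\operatorname{Var}(\Xi\mid\gamma)\le|\Theta|\|k\|_2^2+4R^2\sum_zm_z^2 .$$
The last sum is at most the number of sites of $\gamma$, whose mean is at most $Cn$ by (B1). Chebyshev's inequality now gives
$$\mathbb E[Z_n(x)\mathbf 1_{A^c}]\le\delta/3+64C_b\sigma^{-8}\|k\|_2^{-2}+o(1),$$
uniformly in $x\in\Box_0$. This is at most $\delta$ for large $n$. ∎

**Lemma 7.2.** $\mathbb E[Z_j(0)^{1/2}]\le Ce^{-cj}$.

*Proof.* Write $j=Mn+j'$ with $0\le j'<n$. For $\mathbf i=(i_1,\dots,i_M)\in(\mathbb Z^d)^M$, with $i_0=0$ and $x_0=0$, put
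$$Z_{\mathbf i}=\sum_{x_1\in\Box_{i_1},\dots,x_M\in\Box_{i_M}}\Big(\prod_{s=1}^Mf_n(x_{s-1},x_s)\Big)Z_{j'}(x_M).$$
Then $Z_j(0)^{1/2}\le\sum_{\mathbf i}Z_{\mathbf i}^{1/2}$.

Fix a large $\rho$, and call step $s$ *regular* if $|i_s-i_{s-1}-\sqrt n\,v|\le\rho$. For a regular step, let $A_s$ be the event of Lemma 7.1 translated by $\sqrt n\,i_{s-1}$, and put $\chi_s=\mathbf 1_{A_s^c}+\delta\mathbf 1_{A_s}$. For the other steps, put $\chi_s=1$.

If $n$ is large and step $s$ is regular, then
$$\Pi+\sqrt n\,i_{s-1}\subset\{z:h\cdot x_{s-1}\le h\cdot z<h\cdot x_s\}$$
for all $x_{s-1}\in\Box_{i_{s-1}}$ and $x_s\in\Box_{i_s}$. Only sequences with $h\cdot x_s$ increasing contribute to $Z_{\mathbf i}$. For each such sequence, the factors $\chi_sf_n(x_{s-1},x_s)$ and $Z_{j'}(x_M)$ are independent. If such a sequence exists, the $\chi_s$ are also independent.

We have $\mathbb E\chi_s^{-1}\le2$. By Cauchy–Schwarz, and then summing over $x_M,\dots,x_1$ in turn,
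$$\mathbb EZ_{\mathbf i}^{1/2}\le2^{M/2}\,\mathbb E\Big[Z_{\mathbf i}\prod_s\chi_s\Big]^{1/2}\le\prod_{s=1}^M\big(2\psi(i_s-i_{s-1})\big)^{1/2}.$$
Here $\psi(i)=2\delta$ if $|i-\sqrt n\,v|\le\rho$, by Lemma 7.1. Otherwise
$$\psi(i)=\sup_{x\in\Box_0}P(x+Y_n\in\Box_i)\le C|i-\sqrt n\,v|^{-2d-2},$$
because $E|Y_n-nv|^{2d+2}\le Cn^{d+1}$. Thus
$$\sum_i(2\psi(i))^{1/2}\le C\rho^d\sqrt\delta+C/\rho .$$
Choose $\rho$ and then $\delta$ so that this is at most $1/2$, and then fix $n$ large. We obtain $\mathbb E[Z_j(0)^{1/2}]\le2^{-\lfloor j/n\rfloor}$. ∎

**Proof of Theorem 2.** Let $f=\sum_{j\ge0}f_j$. The exponential tails of $Y_1$ give $\mathbb Ef_j(0,x)\le C^je^{-c|x|}$. Use this bound for $j\le c'|x|$, with $c'$ small, and use Lemma 7.2 for larger $j$. This gives
$$\mathbb E[f(0,x)^{1/2}]\le Ce^{-c|x|}.$$

Let $f^0,f^-,f^+$ be the $w_h$-weights of $\mathcal F_0,\mathcal F_-,\mathcal F_+$ between given endpoints. By (B1),
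$$e^{h\cdot x}\mathsf e(0,x)\le f^0(0,x)+\sum_{y,y'}f^-(0,y)\,f(y,y')\,f^+(y',x).$$
For each term of the sum, Hölder's inequality gives
$$\mathbb E[(f^-ff^+)^{1/4}]\le(\mathbb Ef^-)^{1/4}\,(\mathbb E[f^{1/2}])^{1/2}\,(\mathbb Ef^+)^{1/4}.$$
All three factors decay exponentially in their displacements. Hence
$$\mathbb E\big[(e^{h\cdot x}\mathsf e(0,x))^{1/4}\big]\le Ce^{-c|x|}.$$

The probabilities $\mathbb P(\mathsf e(0,nx)>0)$ are bounded below. So Markov's inequality gives $a(x)\ge h\cdot x+c|x|$ for all $x\in\mathbb Z^d$. By homogeneity and continuity, this holds on $\mathbb R^d$. Given $x\ne0$, choose $h\in\partial K$ with $h\cdot x=\bar a(x)$. Then $a(x)>\bar a(x)$. ∎

## 8. Limits of the results

**The hypothesis $p\le p_0$ cannot be dropped.** Let $V=m+U$, with $U$ non-constant and fixed, and let $m\to\infty$. Then $g\to0$. Let $e_1$ be the first coordinate vector. The straight path gives $\bar a(e_1)\le\log(2d)-\log\mathbb E\eta_0$.

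Loop erasure bounds $\mathsf e(0,ne_1)$ by a sum over self-avoiding paths, with a factor $\eta_y/(2d(1-e^{-m}))$ for each step from a site $y$. Put $b=\mathbb E\sqrt{\eta_0}\,/\sqrt{2d(1-e^{-m})}$, which tends to $0$. A path to $ne_1$ has at least $n$ steps equal to $e_1$, so
$$\mathbb E\sqrt{\mathsf e(0,ne_1)}\le\sum_{j\ge n}\binom jn(2d)^{j-n}b^j=b^n(1-2db)^{-n-1}.$$
It follows that
$$\liminf_{m\to\infty}\big(a(e_1)-\bar a(e_1)\big)\ge\log\frac{\mathbb Ee^{-U}}{(\mathbb Ee^{-U/2})^2}>0 .$$
Thus, for $d\ge4$, the disorder threshold is uniform on bounded sets of masses, including zero, but not over all masses.

**Not proved here.** We do not prove a lower bound matching Theorem 3, and we do not treat the Brownian model.
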